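# Associated varieties of local theta lifts in all ranges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ and $\pi'$ be irreducible Harish-Chandra modules of $\mathrm O(p,q)$ and $\mathrm{Mp}(2n,\mathbb R)$ which correspond under Howe duality. We prove that their associated varieties contain open orbits whose signed Young diagrams match row by row. In particular, the corresponding real orbits contain the images of a single point under the two real moment maps. There is no assumption on $p,q,n$ or on the modules. The proof uses exact descent functors which commute with theta lifting. These functors also compute the leading part of the associated cycle of every full theta lift to $\mathrm O(p,q)$.

## 1. Introduction

In this paper we compare the nilpotent invariants of a representation and of its theta lift, without assuming stable range, unitarity or convergence of matrix coefficient integrals.

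**1.1.** Let $\pi'$ be an irreducible Harish-Chandra module of one member of a real dual pair. Let $\Theta(\pi')$ be its full theta lift and $\theta(\pi')$ its theta lift. The moment maps define a lift $\theta$ of nilpotent orbits, and in favorable cases

$$\mathrm{AC}(\Theta(\pi'))=\theta(\mathrm{AC}(\pi'^*)).\tag{1}$$

Identities of this kind are known in the stable range [NZ, LM], for lowest weight modules in a larger range [LMT], and for the lifts which construct unipotent representations [BMSZ]. See also [P]. The identity fails in general, and Loke, Ma and Tang [LMT] asked how to extend it beyond the stable range. To our knowledge, the only result on associated varieties for all modules in all ranges is the upper bound $\mathrm{AV}(\Theta(\pi'))\subseteq\theta(\mathrm{AV}(\pi'^*))$ of [LM]. See the survey [Z].

We give two answers for orthogonal-symplectic pairs. Theorem A relates the open orbits of $\pi'$ and $\theta(\pi')$. Theorem C is an exact formula for the leading coefficients of $\mathrm{AC}(\Theta(\pi'))$.

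**1.2. Associated varieties and associated cycles.** A *graded space* is a complex vector space $A=A_+\oplus A_-$ with a nondegenerate bilinear form of one of two types. In the *orthogonal* type the form is symmetric and $A_+\perp A_-$. In the *symplectic* type it is alternating and the $A_\pm$ are Lagrangian. Vectors in $A_\epsilon$ are homogeneous of sign $\epsilon$.

The Lie algebra of the form is $\mathfrak g_A=\mathfrak k_A\oplus\mathfrak p_A$, where $\mathfrak k_A$ preserves the $A_\pm$ and $\mathfrak p_A$ interchanges them. Let $K_A$ be the group of graded isometries. Let $\widetilde K_A$ be $K_A$ in the orthogonal type and its $\det^{1/2}$-cover in the symplectic type. An *$A$-module* is a $(\mathfrak g_A,\widetilde K_A)$-module, and a *Harish-Chandra module* is one of finite length. These are the Harish-Chandra modules of $\mathrm O(p,q)$ and $\mathrm{Mp}(2n,\mathbb R)$.

A nilpotent $x\in\mathfrak p_A$ splits $A$ into *rows* $v,xv,\dots,x^{k-1}v$ with $v$ homogeneous. We write $k_\epsilon$ for such a row if $v\in A_\epsilon$. The rows determine the $K_A$-orbit of $x$ [CM], and their lengths form its *shape*. We call the odd lengths *free* in the orthogonal type, and the even lengths *free* in the symplectic type. If $k$ is not free, then $k_+$ and $k_-$ occur equally often.

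Let $M$ be a Harish-Chandra module with a good filtration. Its associated variety $\mathrm{AV}(M)\subset\mathfrak p_A$ is the support of $\operatorname{gr}M$. For an open orbit $\mathcal O$ in it, $m(\mathcal O,M)$ is the multiplicity of $\operatorname{gr}M$ along $\mathcal O$, and $\mathrm{AC}(M)=\sum m(\mathcal O,M)[\overline{\mathcal O}]$. We put $m(\mathcal O,M)=0$ if $\mathcal O\not\subset\mathrm{AV}(M)$. If $M$ is irreducible, all open orbits have the same shape, namely that of the open orbits in the variety $\mathcal V(\operatorname{Ann}M)$ of its annihilator [V, Theorem 8.4].

**1.3. Local theta correspondence.** Let $A$ and $B$ be graded spaces of opposite types. The Fock model $\omega=\omega(A\otimes B)$ is the module for the Weyl algebra of $A\otimes B$ generated by a vector killed by $A_\pm\otimes B_\mp$. It is an $A$-module and a $B$-module, with the orthogonal $K$ acting linearly. For a $B$-module $M$ we define the $A$-module
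$$\mathcal T_{A,B}(M)=(\omega\otimes M)_{\mathfrak g_B,\widetilde K_B}.$$

Fix an orthogonal $V$ with $\dim V_+=p$ and $\dim V_-=q$, and a symplectic $V'$ of dimension $2n$. Then $\Theta(\pi')=\mathcal T_{V,V'}(\pi'^*)$. It has finite length, and if it is nonzero it has a unique irreducible quotient $\theta(\pi')$ [H].

**1.4. Matched orbits.** Let $\mathcal O\subset\mathfrak p_V$ and $\mathcal O'\subset\mathfrak p_{V'}$ be nilpotent orbits. We allow ourselves to add rows of length zero to either one.

**Definition.** The orbits $\mathcal O$ and $\mathcal O'$ are *matched* if their rows can be listed in order of decreasing length so that the pair of lists splits into consecutive blocks of the following forms:

- (I) $(k_\epsilon\,;\,k'_\epsilon)$ with $k$ odd and $|k-k'|=1$;
- (II) $(k_+k_-\,;\,k'_+k'_-)$ with $|k-k'|\le1$.

Let $W_{\mathbb R}=\operatorname{Hom}(V'_{\mathbb R},V_{\mathbb R})$, where $V_{\mathbb R}$ has signature $(p,q)$. Define $w^*$ by $\langle w^*v,v'\rangle=\langle v,wv'\rangle$. The real moment maps are $\phi(w)=ww^*$ and $\psi(w)=w^*w$.

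**Theorem A.** *Let $p,q,n$ be arbitrary. Let $\pi'$ be an irreducible Harish-Chandra module of $\mathrm{Mp}(2n,\mathbb R)$ whose theta lift $\pi$ to $\mathrm O(p,q)$ is nonzero.*

1. *There are open orbits $\mathcal O\subset\mathrm{AV}(\pi)$ and $\mathcal O'\subset\mathrm{AV}(\pi')$ which are matched.*
2. *There is a $w\in W_{\mathbb R}$ such that $\phi(w)$ and $\psi(w)$ lie in the real orbits attached to $\mathcal O$ and $\mathcal O'$ by the Kostant–Sekiguchi correspondence, normalized as in B.2.*

The proof is given in Section 5. If $p+q$ is even, both groups may be taken to be linear. By [SV], part (2) then says that $\phi(w)$ and $\psi(w)$ lie in open orbits of the two wave front sets.

The theorem restricts both shapes and signs. For instance, it excludes the shapes $(3,1,1,1)$ and $(3,3)$ for $p+q=2n=6$, although the upper bounds on shapes in both directions allow them. If $p=q=n=2$ and both shapes are $(2,2)$, it forces $\mathrm{AV}(\pi')$ to contain $2_+2_-$.

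One cannot ask for every open orbit to be matched. For $(\mathrm O(2,1),\mathrm{Mp}(2,\mathbb R))$, irreducible principal series correspond to each other [AB]. Their open orbits are $3_+$ on one side and $2_+,2_-$ on the other. A discrete series of $\mathrm O(2,1)$ also has the open orbit $3_+$, but its lift has only $2_+$. So the associated variety of one member does not determine that of the other.

Pairs of complex orbits related by the moment maps also govern the Springer-theoretic description of theta lifting over finite fields [MQYZ]. The real nilpotent orbits in $W_{\mathbb R}$ are classified in [DKP].

**1.5. Descents.** In Section 2 we attach to a free length $d\ge0$ and a sign $\epsilon$ an exact functor $D_{d,\epsilon}$ from $A$-modules to $A_s$-modules, where $\dim A_s=\dim A-d$. It is an algebraic Bessel or Fourier–Jacobi descent. Put $\epsilon^*=\epsilon$ if $B$ is orthogonal and $\epsilon^*=-\epsilon$ if $B$ is symplectic.

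**Theorem B.** *Let $A$ and $B$ have opposite types. Let $d\ge1$ be free for $A$, and suppose that $A$ admits data of type $(d,\epsilon)$ in the sense of 2.2. For every $B$-module $M$,*
$$D_{d,\epsilon}\,\mathcal T_{A,B}(M)\cong\eta\otimes\mathcal T_{A_s,B_s}\big(\eta'\otimes D_{d-1,\epsilon^*}M\big).$$
*Here $\eta$ and $\eta'$ are characters of the component groups of $K_{A_s}$ and $K_{B_s}$.*

The proof is given in Section 4. This is a $(\mathfrak g,K)$-module counterpart of the transfer of smooth Whittaker models by Gomez and Zhu [GZ]. Smooth descents are used in [JLLMZ] to study wave front sets for generic parameters. We work algebraically because our functors are exact and determine associated cycles for all modules.

Let $\mathcal O\subset\mathfrak p_V$ be a nilpotent orbit, and read its rows from the top. Write the letter $(k,\epsilon)$ for each odd row $k_\epsilon$. Write the two letters $(k-1,+),(k+1,-)$ for each pair $k_+k_-$ of even rows. Let $(d_1,\epsilon_1),\dots,(d_l,\epsilon_l)$ be the resulting word, and let $b$ be the number of even pairs. Put
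$$\nu(\mathcal O,\pi')=2^{-b}\dim\big(D_{d_l-1,-\epsilon_l}\cdots D_{d_1-1,-\epsilon_1}\pi'^*\big)_{\mathfrak g_{B},\widetilde K_{B}},$$
where $B$ is the symplectic space left after the last descent.

**Theorem C.** *Let $p,q,n$ and the irreducible module $\pi'$ be arbitrary. Suppose that no orbit in $\mathrm{AV}(\Theta(\pi'))$ has lexicographically larger shape than $\mathcal O$. Then*
$$m(\mathcal O,\Theta(\pi'))=\nu(\mathcal O,\pi').$$
*In particular, the lexicographically largest shape in $\mathrm{AV}(\Theta(\pi'))$ is the largest shape on which $\nu(\cdot,\pi')$ is not identically zero.*

If $\mathcal O$ is obtained by adding a column to an open orbit of $\mathrm{AV}(\pi'^*)$, then $\nu(\mathcal O,\pi')$ is the coefficient predicted by (1). See 5.3.

**1.6.** Without the signs, the matching holds for every dual pair.

**Theorem D.** *Let $\pi$ and $\pi'$ correspond for an arbitrary real reductive dual pair. Then the complexified moment maps send some point of $W_{\mathbb R}\otimes\mathbb C$ into an open orbit of $\mathcal V(\operatorname{Ann}\pi)\times\mathcal V(\operatorname{Ann}\pi')$.*

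For pairs of type II this is due to Gourevitch and Sayag [GS], and the short proof in Section 6 adapts their method. We do not prove a signed statement for the other dual pairs, nor a converse to Theorem A.

**Notation.** We identify each $\mathfrak g_A$ with its dual by the trace form, and omit the subscript $A$ when it is clear. For a graded subspace $\mathfrak a\subset\mathfrak g$ we put $\mathfrak a_{\mathfrak k}=\mathfrak a\cap\mathfrak k$ and $\mathfrak a_{\mathfrak p}=\mathfrak a\cap\mathfrak p$. The complex orbit of shape $\mu$ under the full isometry group is $\mathbf O_\mu$, and $\le$ is the dominance order. For $a,a'\in A$, the element $a\cdot a'\in\mathfrak g$ is $u\mapsto\langle a',u\rangle a\mp\langle a,u\rangle a'$, with the upper sign in the orthogonal type.

## 2. Descent functors

**2.1. Mixed models.** Let $A=X\oplus A_0\oplus X^*$ be a graded decomposition with $X$ and $X^*$ isotropic. Let $v_1,\dots,v_r$ be a homogeneous basis of $X$. Let $\mathfrak u\subset\mathfrak{gl}(X)$ be spanned by the matrix units $\xi_{ij}:v_j\mapsto v_i$ with $i<j$. Put
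$$\mathfrak z=X\cdot X,\qquad\mathfrak n=\mathfrak u\oplus X\cdot A_0\oplus\mathfrak z.$$

Let $B$ have the opposite type. Put $Y=\operatorname{Hom}(X,B)$ and $y_i=y(v_i)$. We realize the Weyl algebra of $(X\oplus X^*)\otimes B$ as $\mathcal D(Y)$, with $v_i\otimes b$ equal to the function $\pm\langle y_i,b\rangle$. Then

$$\omega(A\otimes B)=\delta_\Lambda\otimes\omega(A_0\otimes B).\tag{2}$$

Here $\delta_\Lambda$ is the $\mathcal D$-module of delta functions along the subspace
$$\Lambda=\{y: y_i\text{ is homogeneous of sign }\operatorname{sgn}(v_i)^*\text{ for all }i\}.$$

The algebra $\mathfrak u$ acts by vector fields on $Y$, and $\mathfrak g_{A_0}$ acts on the second factor. The algebra $\mathfrak g_B$ acts by the sum of its vector fields and its action on the second factor. Finally, $X\cdot A_0\oplus\mathfrak z$ acts $\mathcal O_Y$-linearly, at the point $y$ by
$$\rho_y(v_i\cdot a)=a\otimes y_i,\qquad\rho_y(v_i\cdot v_j)=\pm\langle y_i,y_j\rangle .$$

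We will use the following fact about derived fibers.

$(\ast)$ For $y\in\Lambda$, the space $\operatorname{Tor}_j^{\mathcal O_Y}(\mathbb C_y,\delta_\Lambda)$ is a line if $j=\operatorname{codim}\Lambda$, and is zero otherwise. Vector fields vanishing at $y$ act on it by zero.

The last assertion holds for every $\mathcal D$-module, because these vector fields act by zero on $\mathcal D/\mathfrak m_y\mathcal D$.

**2.2. Definition.** Let $d$ be free for $A$ and put $r=\lfloor d/2\rfloor$. *Data of type $(d,\epsilon)$* consist of a decomposition as in 2.1 in which $v_1,v_2,\dots$ have signs $\epsilon,-\epsilon,\dots$. In the orthogonal type they also include a non-isotropic $a_0\in A_0$ of sign $(-1)^r\epsilon$. We put $A_s=A_0\cap a_0^\perp$ in the orthogonal type and $A_s=A_0$ in the symplectic type. We write $\mathfrak g_s=\mathfrak g_{A_s}$.

We define an $\mathfrak n$-module $\sigma$, which is also an $A_s$-module. In both types $\mathfrak u$ acts by the character with $\xi_{i,i+1}\mapsto1$.

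- In the orthogonal type, $\sigma=\mathbb C$. The element $v_r\cdot a$ acts by $\langle a_0,a\rangle$, and the other $v_i\cdot a$ and $\mathfrak z$ act by zero.
- In the symplectic type, $\sigma=\omega(A_0\otimes\mathbb Cc)$, where $\mathbb Cc$ is an orthogonal line of sign $(-1)^{r-1}\epsilon$. The algebra $X\cdot A_0\oplus\mathfrak z$ acts by $\rho_{(0,\dots,0,c)}$.

For an $A$-module $M$ we set
$$D_{d,\epsilon}M=H^\kappa(\mathfrak n,M\otimes\sigma),\qquad\kappa=\dim\mathfrak n_{\mathfrak p}.$$
If no data exist, we set $D_{d,\epsilon}=0$. Thus $D_{1,\epsilon}$ is restriction to $A_s$, and $D_{0,\epsilon}M=M\otimes\sigma$.

By Witt's theorem the functor does not depend on the data. It also does not depend on the nonzero constants in the definition of $\sigma$, since the diagonal torus of $\mathrm{GL}(X)$ lies in $K$ and rescales them.

Suppose $d\ge1$. Let $h\in\mathfrak k$ act on $v_i$ by $d+1-2i$ and on $A_0$ by zero, and let $\mathfrak g(j)$ be its eigenspaces. Then $\mathfrak n=\mathfrak g(\ge1)$. The subalgebra $\mathfrak g(\ge2)$ acts on $\sigma$ by $-\chi$, where $\chi=\operatorname{tr}(e\,\cdot)$ for a unique $e\in\mathfrak g(-2)_{\mathfrak p}$. The element $e$ has the row $d_\epsilon$ on $A_s^\perp$ and vanishes on $A_s$.

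Complete $e$ and $h$ to an $\mathfrak{sl}_2$-triple with $f\in\mathfrak g(2)_{\mathfrak p}$. Let $\mathcal S=e+\ker\operatorname{ad}f$ be the Slodowy slice and put $\mathcal S_{\mathfrak p}=\mathcal S\cap\mathfrak p$. Let $\operatorname{pr}:\mathcal S\to\mathfrak g_s$ be the orthogonal projection. The map $K\times\mathcal S_{\mathfrak p}\to\mathfrak p$ is smooth.

**Proposition 2.3.** *Let $d\ge1$.*

1. *For every $A$-module $M$, we have $H^i(\mathfrak n,M\otimes\sigma)=0$ for $i\ne\kappa$. Hence $D_{d,\epsilon}$ is exact.*
2. *Let $M$ be finitely generated, with a good filtration. Then $D_{d,\epsilon}M$ has a $\widetilde K_{A_s}$-stable filtration, bounded below, for which $\mathfrak p_{A_s}$ has degree two and*
$$\operatorname{gr}D_{d,\epsilon}M\cong\operatorname{pr}_*\big(\operatorname{gr}M|_{\mathcal S_{\mathfrak p}}\big).$$

The proof is given in Appendix A. It follows the methods of [GG, Gi]. The proposition is a cohomological analogue of Losev's restriction of Harish-Chandra modules to a slice [Lo].

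## 3. First descents

**3.1.** Let $\mu$ be a nonempty shape for $A$, and let $d=d(\mu)$ be the largest free length with $d\le\mu_1$. There are two possibilities.

- If $\mu_1=d$, we put $\mu^-=(\mu_2,\mu_3,\dots)$.
- If $\mu_1=\mu_2=d+1$, we put $\mu^-=(d+2,\mu_3,\dots)$.

Let $\mathcal O$ be an orbit of shape $\mu$. In the first case we say that $\epsilon$ *fits* $\mathcal O$ if $\mathcal O$ has a row $d_\epsilon$, and we obtain $\mathcal O^-$ by deleting that row. In the second case both signs fit, and we obtain $\mathcal O^-$ by replacing $(d+1)_+(d+1)_-$ with $(d+2)_{-\epsilon}$. The second operation is related to the raising of orbits in [JLS].

For $d\geq1$ let $\mathcal S^{(d)}=\{x\in\mathcal S:x^{d+1}=0\}$.

**Lemma 3.2.** *We have $x^{d-1}\neq0$ for all $x\in\mathcal S$. The map $\operatorname{pr}$ is finite on $\mathcal S^{(d)}$. Its image consists of the following $z\in\mathfrak g_s$.*

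- (a) *Those with $z^{d+1}=0$. The fiber is one point, whose rows are those of $z$ together with a row of length $d$.*
- (b) *Those with exactly one row of length $d+2$ and no longer row. The fiber is two points, whose rows are those of $z$ with this row replaced by two rows of length $d+1$.*

*For $z\in\mathfrak p_{A_s}$, the fiber in (a) lies in $\mathfrak p$ and the new row is $d_\epsilon$. The fiber in (b) lies in $\mathfrak p$ if the long row is $(d+2)_{-\epsilon}$, and otherwise does not meet $\mathfrak p$.*

The proof is given in B.1.

We say that a Harish-Chandra module $M$ *has shape $\mu$* if $\mathrm{AV}(M)$ contains an orbit of shape $\mu$ and all its orbits have shape $\le\mu$. In this case $\mathcal V(\operatorname{Ann}M)\subseteq\overline{\mathbf O_\mu}$, and the two have the same dimension.

**Proposition 3.3.** *Let $d=d(\mu)$ and $D=D_{d,\epsilon}$. Let $M$ be a Harish-Chandra module such that $x^{d+1}=0$ on $\mathrm{AV}(M)$.*

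1. *$DM$ is a Harish-Chandra module.*
2. *If $M$ has shape $\mu$, then all orbits in $\mathrm{AV}(DM)$ have shape $\le\mu^-$. Those of shape $\mu^-$ are the $\mathcal O^-$, where $\mathcal O\subset\mathrm{AV}(M)$ has shape $\mu$ and $\epsilon$ fits $\mathcal O$.*
3. *Suppose no shape in $\mathrm{AV}(M)$ is lexicographically larger than $\mu$. Then no shape in $\mathrm{AV}(DM)$ is lexicographically larger than $\mu^-$. If $\mathcal O$ has shape $\mu$ and $\epsilon$ fits it, then*
$$m(\mathcal O^-,DM)=\begin{cases}m(\mathcal O,M)&\text{if }\mu_1=d,\\2\,m(\mathcal O,M)&\text{if }\mu_1=d+1.\end{cases}$$

*Proof.* If $d=0$, then $M$ is finite dimensional. The module $\sigma$ has multiplicity two along the minimal orbit with row $2_{-\epsilon}$, and all assertions follow.

Let $d\ge1$. By Proposition 2.3 and Lemma 3.2, $\operatorname{gr}DM$ is finitely generated over $\operatorname{Sym}(\mathfrak p_{A_s})$. Its support is $\operatorname{pr}(\mathrm{AV}(M)\cap\mathcal S)$, which is nilpotent. So $DM$ is finitely generated and admissible. This proves (1).

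Let $x\in\mathcal S^{(d)}$ have shape $\alpha$, and let $\operatorname{pr}(x)$ have shape $\beta$. Lemma 3.2 gives
$$\beta_1+\dots+\beta_i\le\alpha_1+\dots+\alpha_{i+1}-d\qquad(i\ge1).$$
Equality holds for the pair $(\alpha,\beta)=(\mu,\mu^-)$. Hence $\alpha\le\mu$ implies $\beta\le\mu^-$. The description of the fibers in the lemma gives the rest of (2).

For (3), suppose $\alpha$ is lexicographically at most $\mu$. If $\mu_1=d$, then $\beta=(\alpha_2,\alpha_3,\dots)$. If $\mu_1=d+1$, then either $\beta_1\le d+1$ or $\beta=(d+2,\alpha_3,\dots)$. This gives the first assertion.

Since $K\times\mathcal S_{\mathfrak p}\to\mathfrak p$ is smooth, $\operatorname{gr}M|_{\mathcal S_{\mathfrak p}}$ has multiplicity $m(\mathcal O,M)$ along every component of $\mathcal O\cap\mathcal S$. Over $\mathcal O^-$ the fibers of the finite map $\operatorname{pr}$ consist of one, respectively two, points of $\mathcal O$. This gives the formula. ∎

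**3.4.** A module of shape $\mu$ is *pure* if all its nonzero submodules have shape $\mu$. It is *copure* if all its nonzero quotients have shape $\mu$.

The contragredient of an irreducible $V$-module is isomorphic to itself. The contragredient of an irreducible $V'$-module is its twist by an anti-symplectic map interchanging $V'_\pm$ [Su]. So passing to the contragredient of a Harish-Chandra $B$-module replaces each row $k_\epsilon$ of each orbit by $k_{\epsilon^*}$. It exchanges pure and copure modules.

The descent of an irreducible module need not be irreducible. The next proposition is the substitute which allows induction.

**Proposition 3.5.** *Let $M$ be copure of shape $\mu$ and let $D=D_{d(\mu),\epsilon}$. If $DM\ne0$, then $DM$ is copure of shape $\mu^-$.*

*Proof.* If $d=0$, then $M\otimes\sigma$ has no finite dimensional quotient, because $\sigma$ has none. This is the assertion in that case.

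Let $d\ge1$. Suppose that $DM$ has an irreducible quotient $L$ whose shape is not $\mu^-$. Put $U=U(\mathfrak g)$, $I=\operatorname{Ann}M$ and $J_s=\operatorname{Ann}L\subset U(\mathfrak g_s)$. By Proposition 3.3(2) and Lemma 3.2,

$$\dim\mathcal V(J_s)<\dim\mathbf O_{\mu^-}\le\dim(\mathbf O_\mu\cap\mathcal S)=\dim\mathbf O_\mu-\dim\mathbf O_e,\tag{3}$$

where $\mathbf O_e$ is the complex orbit of $e$.

Let $\mathfrak m=\mathfrak g(\ge2)\oplus\mathfrak g(1)_{\mathfrak k}$, so that $\dim\mathfrak m=\frac12\dim\mathbf O_e$. Regard $\sigma$ as a right $\mathfrak n$-module and put
$$Q=\sigma\otimes_{U(\mathfrak n)}U=\mathbb C_\chi\otimes_{U(\mathfrak m)}U.$$
This is a $(U(\mathfrak g_s),U)$-bimodule. By Proposition 2.3 and Poincaré duality, $\operatorname{Tor}^U_i(Q,M)$ equals $DM$ for $i=t:=\dim\mathfrak n_{\mathfrak k}$, and is zero for other $i$.

*Step 1. The right annihilator $J$ of $\overline Q=Q/(J_sQ+QI)$ satisfies $\dim\mathcal V(J)<\dim\mathbf O_\mu$.*

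The Noetherian $U(\mathfrak g_s\oplus\mathfrak g)$-module $\overline Q$ has a finite filtration whose quotients have prime annihilators. Let $E$ be one of these quotients. Its annihilator contains an ideal of finite codimension in the center, so it is primitive. By Duflo's theorem [Du] it is generated by primitive ideals $J_1\supseteq J_s$ and $I_1\supseteq I$ of the two factors.

For the Kazhdan filtration we have $\operatorname{gr}Q=\mathbb C[e+\mathfrak m^\perp]$, positively graded, and $e+\mathfrak m^\perp\cong\exp(\mathfrak m)\times\mathcal S$ [GG]. The symbols of the $\mathfrak g_s$-action are $\exp(\mathfrak m)$-invariant and restrict to $\operatorname{pr}$ on $\mathcal S$. So $\operatorname{gr}E$ is supported on
$$\exp(\mathfrak m)\cdot\big(\mathcal S^{(d)}\cap\operatorname{pr}^{-1}\mathcal V(J_1)\big).$$
Since $\operatorname{pr}$ is finite on $\mathcal S^{(d)}$, we get $\operatorname{GKdim}E\le\frac12\dim\mathbf O_e+\dim\mathcal V(J_1)$.

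The Gabber–Joseph inequality [KL, Theorem 9.11] states that

$$\operatorname{GKdim}\big(U(\mathfrak a)/\operatorname{Ann}E\big)\le2\operatorname{GKdim}E\tag{4}$$

for a finitely generated module $E$ over an algebraic Lie algebra $\mathfrak a$. It gives $\dim\mathcal V(I_1)\le\dim\mathbf O_e+\dim\mathcal V(J_1)$. By (3), this is less than $\dim\mathbf O_\mu$. A product of the ideals $I_1$ annihilates $\overline Q$, which proves the claim. This use of (4) follows [GS].

Replace $J$ by the intersection of its finitely many $K$-conjugates. Since $M$ is copure, $JM=M$.

*Step 2. We have $J_sDM=DM$.*

Let $\mathcal C$ be the category of right $U$-modules on which each $\xi-\chi(\xi)$, $\xi\in\mathfrak m$, is locally nilpotent. By Skryabin's theorem [GG, Section 6], every object of $\mathcal C$ is a quotient of a direct sum of copies of $Q$. Dimension shifting gives $\operatorname{Tor}_i^U(E,M)=0$ for $E\in\mathcal C$ and $i<t$. So $T=\operatorname{Tor}^U_t(-,M)$ is right exact on $\mathcal C$.

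For a submodule $E\subseteq Q$, let $[E]$ be the image of $T(E)$ in $T(Q)=DM$. Right exactness gives
$$[E_1+E_2]=[E_1]+[E_2],\qquad[J_sQ]=J_sDM.$$

Let $J'$ be a $K$-stable ideal of $U$. Choose a finite dimensional subspace $F$ which generates it and is stable under $K$ and $\operatorname{ad}\mathfrak g$. Multiplication $Q\otimes F\to QJ'$ is a surjection in $\mathcal C$. Identify $\operatorname{Tor}(Q\otimes F,M)$ with $\operatorname{Tor}(Q,F\otimes M)$. Then the multiplication maps $Q\otimes F\to Q$ and $F\otimes M\to M$ induce the same map. Indeed they do so on $\operatorname{Tor}_0$, naturally in $M$, and hence in all degrees. Since $D$ is exact, we obtain $[QJ']=D(J'M)$.

Now $QJ\subseteq J_sQ+QI$ gives
$$DM=D(JM)\subseteq J_sDM+D(IM)=J_sDM.$$
This contradicts $L\ne0$. ∎

## 4. Descents of theta lifts

In this section we prove Theorem B. We follow the pattern of the computations in [Ku, GZ], with $\delta_\Lambda$ in place of the Schwartz space. The integration along an orbit in 4.5 is of the kind used to localize cohomological induction [O].

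**4.1.** If $d=1$, the theorem follows from $\omega(A\otimes B)=\omega(\mathbb Ca_0\otimes B)\otimes\omega(A_s\otimes B)$. So let $d\ge2$. We may assume that $\widetilde K_B$ acts on $\omega\otimes M$ through $K_B$, since the complementary summand of $M$ contributes zero to both sides.

All constructions below commute with the action of $(\mathfrak g_{A_s},\widetilde K_{A_s})$. We suppress twists by lines on which the Lie algebras act trivially. These lines make up $\eta$ and $\eta'$.

Put $\mathfrak l=\mathfrak n\oplus\mathfrak g_B$ and $\mathcal F=\omega\otimes\sigma\otimes M$. Proposition 2.3 applies to the $A$-modules $H^j(\mathfrak g_B,\omega\otimes M)$. The Hochschild–Serre spectral sequence therefore gives

$$D_{d,\epsilon}\mathcal T_{A,B}(M)=\big(H^{N}(\mathfrak l,\mathcal F)\otimes\det\mathfrak g_B\big)^{K_B},\qquad N=\kappa+\dim\mathfrak g_B.\tag{5}$$

We compute the right side in a second way. By (2), $\mathcal F$ is a quasi-coherent sheaf on the affine space $Y$. Thus $H^\bullet(\mathfrak l,\mathcal F)$ is the hypercohomology of the complex of sheaves $C^\bullet(\mathfrak l,\mathcal F)$.

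**Lemma 4.2.** *This hypercohomology does not change upon restriction to the open set $Y^\circ$ of injective maps.*

*Proof.* Let $Y_i$ be the open set where $y_1,\dots,y_i$ are independent, and put $Z_i=Y_{i-1}\setminus Y_i$. Let $\mathcal E$ be a local cohomology sheaf of $\mathcal F|_{Y_{i-1}}$ along $Z_i$. It suffices to show that $C^\bullet(\mathfrak n,\mathcal E)$ is acyclic.

On $Z_i$, the kernel of $y$ contains a unique vector $k=v_i+\sum_{j<i}k_jv_j$. Extend the $k_j$ locally off $Z_i$ as functions of $y_1,\dots,y_i$. Define a section of $\mathcal O\otimes\mathfrak n$ by
$$\xi=\begin{cases}\xi_{i,i+1}+\sum_{j<i}k_j\xi_{j,i+1}&\text{if }i<r,\\k\cdot a_0&\text{if }i=r\text{ and }A\text{ is orthogonal},\\k\cdot k&\text{if }i=r\text{ and }A\text{ is symplectic}.\end{cases}$$

On $\sigma$ it acts by a nonzero constant. On $\omega$ it acts, up to sign, by differentiation in $y_{i+1}$ in the direction $y(k)$, by $a_0\otimes y(k)$, or by $\langle y(k),y(k)\rangle$. The coordinates of $y(k)$ vanish on $Z_i$ and do not involve $y_{i+1}$. So these three operators are locally nilpotent on $\mathcal E$.

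Filter $\mathcal E$ by the annihilators of the powers of the ideal of $Z_i$. Each graded piece $\mathcal E'$ is an $\mathcal O_{Z_i}$-module with a compatible $\mathfrak n$-action, and $\xi$ acts invertibly on it. The vector field of $\xi$ on $Z_i$ is zero. By Cartan's formula for the Lie algebroid $\mathcal O_{Z_i}\otimes\mathfrak n$, the operator
$$1\otimes\xi+\operatorname{ad}^*\xi\otimes1$$
on $C^\bullet(\mathfrak n,\mathcal E')$ is null-homotopic.

The map $\operatorname{ad}\xi$ is $\mathcal O$-linear. It takes values in the sections with zero vector field, and on these it is the pointwise bracket. So it is nilpotent. The null-homotopic operator is therefore invertible, and the complex is acyclic. ∎

**4.3.** The ideal $\mathfrak z$ acts on $\mathcal F$ by the functions $\pm(\langle y_i,y_j\rangle+\gamma_{ij})$. Here $\gamma_{rr}=\langle c,c\rangle$ if $A$ is symplectic, and $\gamma_{ij}=0$ in all other cases. These functions cut out transversally a subvariety $Z\subset Y^\circ$. By Witt's theorem, $Z$ is a single orbit of the isometry group of $B$, or is empty.

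The functions from $\mathfrak z_{\mathfrak k}$ vanish on $\Lambda$. Those from $\mathfrak z_{\mathfrak p}$ cut out $R=Z\cap\Lambda$ transversally in $\Lambda\cap Y^\circ$. Again by Witt's theorem, $R$ is a single $K_B$-orbit or is empty.

Near $R$ we may take these functions as part of a coordinate system in which $\Lambda$ is a coordinate subspace. It follows that the sheaf $\mathcal H^j(\mathfrak z,\mathcal F)$ vanishes for $j\ne\dim\mathfrak z_{\mathfrak p}$. Let $\mathcal G$ be the remaining sheaf. As an $\mathcal O_Z$-module it is locally a direct sum of copies of $\delta_R$.

A point $y\in R$ determines data of type $(d-1,\epsilon^*)$ for $B$.

- If $A$ is orthogonal, the basis of the isotropic subspace is $y_1,\dots,y_r$.
- If $A$ is symplectic, the basis is $y_1,\dots,y_{r-1}$, and the non-isotropic vector is $y_r$.

Conversely, such data give a point of $R$ after rescaling. So if $R$ is empty, both sides of Theorem B vanish. Otherwise we fix $y\in R$. We write $B_s$, $\mathfrak n_B$, $\sigma_B$ and $\kappa_B$ for the objects attached to these data.

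The algebra $\mathfrak l/\mathfrak z$ acts transitively on $Z$. Its isotropy algebra at $y$ is $\mathfrak i_y=(X\cdot A_0)\rtimes\mathfrak h$, where
$$\mathfrak h=\{(u,b)\in\mathfrak u\oplus\mathfrak g_B:by=yu\}.$$
Projection to $b$ identifies $\mathfrak h$ with $\mathfrak n_B\rtimes\mathfrak g_{B_s}$. By $(\ast)$ and transitivity of derived restriction, the derived fiber of $\mathcal G$ at $y$ lies in the single degree $\operatorname{codim}_ZR$. As an $\mathfrak i_y$-module it is
$$\mathcal G_y=\omega(A_0\otimes B)\otimes\sigma\otimes M.$$

**Lemma 4.4.** *The cohomology $H^j(X\cdot A_0,\ \omega(A_0\otimes B)\otimes\sigma)$ vanishes for $j\neq\dim(X\cdot A_0)_{\mathfrak p}$. In that degree it is $\omega(A_s\otimes B_s)\otimes\sigma_B$ as a module for $\mathfrak h\oplus\mathfrak g_{A_s}$.*

*Proof.* Suppose that $A$ is orthogonal. Apply (2) to $\omega(B\otimes A_0)$ with the isotropic subspace $y(X)\subset B$. This gives a sheaf on $Y'=A_0^r$, supported on a subspace $\Lambda'$.

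Taking $\sigma$ into account, $X\cdot A_0$ acts by the affine-linear functions which vanish at $y'=(0,\dots,0,\pm a_0)$. The vectors $a_0$ and $y_r$ have the same sign, so $y'\in\Lambda'$. Hence the cohomology is the derived fiber at $y'$. By $(\ast)$ it lies in degree $\dim\Lambda'$ and equals
$$\omega(B_s\otimes A_0)=\omega(B_s\otimes A_s)\otimes\omega(B_s\otimes\mathbb Ca_0).$$
The vector fields of $\mathfrak h$ and $\mathfrak g_{A_s}$ vanish at $y'$. So $\mathfrak n_B$ acts by $\rho_{y'}$ together with the character of $\mathfrak u$. This is the module $\sigma_B$, with $c=\pm a_0$.

Suppose that $A$ is symplectic. Then $\omega(A_0\otimes B)\otimes\sigma=\omega(A_0\otimes(B\oplus\mathbb Cc))$. The vectors $y_1,\dots,y_{r-1},y_r+c$ are homogeneous and span an isotropic subspace $\widetilde X$ with $\widetilde X^\perp/\widetilde X\cong B_s$.

Apply (2) with $\widetilde X$, and again denote the support by $\Lambda'$. Now $X\cdot A_0$ acts by all the linear functions. Hence the cohomology is the derived fiber at the origin, which is $\omega(A_0\otimes B_s)$ in degree $\dim\Lambda'$. The algebra $\mathfrak n_B$ acts nilpotently on $\widetilde X$ and trivially on $\widetilde X^\perp/\widetilde X$. By $(\ast)$ it acts on the fiber only through the character of $\mathfrak u$. That character pulls back to $\sigma_B$.

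In both cases $\dim\Lambda'$ is the dimension of the span of the $v_i\cdot a$ with $a$ of the same sign as $y_i$. This span is $(X\cdot A_0)_{\mathfrak p}$. ∎

By Lemma 4.4 and Proposition 2.3 for $B$,

$$H^j(\mathfrak i_y,\mathcal G_y)=H^{j-j_0}\big(\mathfrak g_{B_s},\ \omega(A_s\otimes B_s)\otimes D_{d-1,\epsilon^*}M\big),\tag{6}$$

where $j_0=\dim(X\cdot A_0)_{\mathfrak p}+\kappa_B$. For $d=2$ we have $\mathfrak n_B=0$, and this is immediate from the lemma.

**4.5. Proof of Theorem B.** Let $\mathfrak i$ be the bundle of isotropy algebras on $Z$. The sheaves $\mathcal H^j(\mathfrak i,\mathcal G)$ are $K_B$-equivariant $\mathcal D_Z$-modules supported on $R$. By Kashiwara's theorem, they are direct images of equivariant connections $\mathcal L^j$ on $R$.

The derived fibers of these sheaves, like that of $\mathcal G$, lie in degree $\operatorname{codim}_ZR$. Since $\mathfrak i$ acts $\mathcal O$-linearly, the fiber $\mathcal L^j_y$ is the space (6). The Hochschild–Serre spectral sequence for $\mathfrak i$ reads
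$$H^i_{\mathrm{dR}}(R,\mathcal L^j)\Longrightarrow H^{\,i+j+\operatorname{codim}_ZR+\dim\mathfrak z_{\mathfrak p}}(\mathfrak l,\mathcal F).$$

The stabilizer of $y$ in $K_B$ is the product of $K_{B_s}$ and a unipotent group. So $R$ retracts onto a compact homogeneous space of real dimension $i_1=\dim K_B-\dim K_{B_s}$. Each $\mathcal L^j$ is a direct sum of connections with finite monodromy. Hence the terms vanish for $i>i_1$. By (6), they also vanish for $j>j_1=j_0+\dim\mathfrak g_{B_s}$.

We compute the total degree of the corner term. The stabilizer of $y$ in $\mathfrak g_B$ is the sum of $\mathfrak g_{B_s}$ and the kernel of the graded surjection $\mathfrak n_B\to\mathfrak u$. Therefore
$$\operatorname{codim}_ZR=\dim\mathfrak p_B-\dim\mathfrak p_{B_s}-\kappa_B+\dim\mathfrak u_{\mathfrak p}.$$
It follows that
$$i_1+j_1+\operatorname{codim}_ZR+\dim\mathfrak z_{\mathfrak p}=\dim\mathfrak g_B+\dim\mathfrak n_{\mathfrak p}=N.$$

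Thus $H^N(\mathfrak l,\mathcal F)=H^{i_1}_{\mathrm{dR}}(R,\mathcal L^{j_1})$. By Poincaré duality, the invariants in (5) are the $K_{B_s}$-coinvariants of $\mathcal L^{j_1}_y$, twisted by a character of the component group. By (6), $\mathcal L_y^{j_1}$ is the space of $\mathfrak g_{B_s}$-coinvariants of $\omega(A_s\otimes B_s)\otimes D_{d-1,\epsilon^*}M$. This proves Theorem B. ∎

## 5. Associated cycles of theta lifts

Irreducible modules are pure. So Theorem A(1) is a special case of the next proposition. Theorem A(2) is deduced from it in B.2.

**Proposition 5.1.** *Let $P$ be a pure $V$-module and $P'$ a pure $V'$-module. Suppose there is a nonzero invariant trilinear form on $\omega\otimes P^*\otimes P'^*$. Then $\mathrm{AV}(P)$ and $\mathrm{AV}(P')$ contain matched orbits whose shapes are those of $P$ and $P'$.*

*Proof.* We argue by induction on $\dim V+\dim V'$.

If one space is zero, then the module for the other space contains a trivial submodule. By purity its shape is $(1,\dots,1)$. The zero orbits are then matched, by blocks $(1_\epsilon;0)$ or $(0\,0;1_+1_-)$.

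Suppose that both spaces are nonzero. The integers $d(\cdot)$ attached to the two shapes have opposite parities. Name the spaces $A,B$, the modules $P_A,P_B$ and their shapes $\lambda,\mu$ in such a way that
$$d:=d(\lambda)>d(\mu).$$
From now on we write the rows for $A$ first in each block.

The trilinear form is a nonzero map $\mathcal T_{A,B}(P_B^*)\to P_A$. Its image is again pure of shape $\lambda$, so we may assume that the map is surjective. Choose a sign $\epsilon$ which fits some orbit of shape $\lambda$ in $\mathrm{AV}(P_A)$. By Proposition 3.3, $D_{d,\epsilon}P_A$ has shape $\lambda^-$. Divide it by its largest submodule having no composition factor of that shape, and twist by $\eta^{-1}$. We obtain a pure module $P_{A_s}$ of shape $\lambda^-$.

By exactness and Theorem B there is a surjection
$$\mathcal T_{A_s,B_s}\big(\eta'\otimes D_{d-1,\epsilon^*}P_B^*\big)\twoheadrightarrow P_{A_s}.$$
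In particular $D_{d-1,\epsilon^*}P_B^*\neq0$. By Proposition 2.3 and the first assertion of Lemma 3.2, this forces $\mu_1\ge d-1$. Since $d-1$ is free for $B$, we get $d(\mu)=d-1$.

By Proposition 3.5, the module $P_{B_s}=(\eta'\otimes D_{d-1,\epsilon^*}P_B^*)^*$ is pure of shape $\mu^-$. The induction hypothesis now gives matched orbits for $P_{A_s}$ and $P_{B_s}$. By Proposition 3.3(2) and 3.4, they have the form $\mathcal O_A^-$ and $\mathcal O_B^-$. Here $\mathcal O_A\subset\mathrm{AV}(P_A)$ has shape $\lambda$, and $\mathcal O_B\subset\mathrm{AV}(P_B)$ has shape $\mu$. Both operations are taken with the *same* sign $\epsilon$, because the two contragredients turn $\epsilon^*$ back into $\epsilon$.

It remains to check that $\mathcal O_A$ and $\mathcal O_B$ are matched. There are three cases.

*Case 1: $\lambda_1=d$ and $\mu_1=d-1$.* We place the block $(d_\epsilon;(d-1)_\epsilon)$ in front of the given blocks.

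*Case 2: $\lambda_1=\mu_1=d$.* The orbit $\mathcal O_B^-$ has a unique longest row, namely $(d+1)_{-\epsilon}$. So the first block has form (I). The rows of $\mathcal O_A^-$ have length at most $d$, so this block is $(d_{-\epsilon};(d+1)_{-\epsilon})$. To recover $\mathcal O_A$ we add the row $d_\epsilon$. To recover $\mathcal O_B$ we replace the long row by $d_+d_-$. The first block becomes $(d_+d_-;d_+d_-)$.

*Case 3: $\lambda_1=d+1$.* The orbit $\mathcal O_A^-$ has a unique longest row, namely $(d+2)_{-\epsilon}$. It lies in a block of form (I), so $\mathcal O_B^-$ has a row of length at least $d+1$. This forces $\mu_1=d$, and the first block is $((d+2)_{-\epsilon};(d+1)_{-\epsilon})$. It becomes $((d+1)_+(d+1)_-;d_+d_-)$.

In each case the new first block contains the longest rows on both sides. So $\mathcal O_A$ and $\mathcal O_B$ are matched. ∎

**5.2. Proof of Theorem C.** The sign $\epsilon_1$ fits $\mathcal O$, and the word of $\mathcal O^-$ is the word of $\mathcal O$ with its first letter removed. So we may apply Proposition 3.3(3) repeatedly, until the orthogonal space is zero. We obtain
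$$\dim D_{d_l,\epsilon_l}\cdots D_{d_1,\epsilon_1}\Theta(\pi')=2^b\,m(\mathcal O,\Theta(\pi')).$$

Now apply Theorem B $l$ times to the left side. The characters $\eta'$ are trivial, since the symplectic groups $K_{B_s}$ are connected. The characters $\eta$ do not affect dimensions. Finally, $\mathcal T_{0,B}$ is the functor of $(\mathfrak g_B,\widetilde K_B)$-coinvariants. So the left side equals $2^b\nu(\mathcal O,\pi')$. ∎

**5.3.** Suppose $\Theta(\pi')\neq0$, and suppose that deleting the first box of each row of $\mathcal O$ gives an open orbit $\mathcal O'\subset\mathrm{AV}(\pi'^*)$. Then the descents $D_{d_i-1,-\epsilon_i}$ remove the rows of $\mathcal O'$ one after another, and $B=0$ at the end. Proposition 3.3(3), applied to $\pi'^*$, gives $\nu(\mathcal O,\pi')=m(\mathcal O',\pi'^*)$. This is the coefficient in (1). In general $B\neq0$, and the final coinvariants account for the failure of (1).

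## 6. Other dual pairs

**Proof of Theorem D.** Let $W=W_{\mathbb R}\otimes\mathbb C$, with Weyl algebra $\mathcal W$. Let $\mathfrak a$ be the complexified Lie algebra of the product of the two groups, and let $\Phi:W\to\mathfrak a^*$ be the moment map. Put $I=\operatorname{Ann}(\pi\otimes\pi')$ and $E=\mathcal W/I\mathcal W$. Then $E$ is a cyclic module over $U(\mathfrak a)\otimes\mathcal W^{\mathrm{op}}$.

Since $\mathcal W$ is central simple, the annihilator of $E$ has the form $I_1\otimes\mathcal W^{\mathrm{op}}$ with $I_1\supseteq I$. The module $E\otimes_{\mathcal W}\omega=\omega/I\omega$ maps onto $\pi\otimes\pi'$, so $I_1=I$. The Bernstein filtration gives $\operatorname{GKdim}E\le\dim\Phi^{-1}\mathcal V(I)$. Apply (4) to the direct sum of $\mathfrak a$ and the Heisenberg algebra of $W$. We get
$$\dim\mathcal V(I)+\dim W\le2\dim\Phi^{-1}\mathcal V(I).$$

The preimage of the nilpotent cone under $\Phi$ is a finite union of orbits of the complexified pair [KP]. Let $\mathbf Q$ be an orbit of largest dimension in $\Phi^{-1}\mathcal V(I)$, and put $\mathbf O=\Phi(\mathbf Q)$. The symplectic forms of $W$ and $\mathbf O$ have the same pullback to $\mathbf Q$, up to sign. So the graph of $\Phi|_{\mathbf Q}$ is isotropic in $W\times\mathbf O$ for a suitable sign of the second form. Hence
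$$2\dim\mathbf Q\le\dim W+\dim\mathbf O.$$
The two inequalities give $\dim\mathbf O=\dim\mathcal V(I)$. So $\mathbf O$ is open in $\mathcal V(I)$. ∎

## Appendix A. Kazhdan filtrations

**Proof of Proposition 2.3.** Lie algebra cohomology commutes with direct limits, so we may assume that $M$ is finitely generated. Fix a $\widetilde K$-stable good filtration $M_a$. We give Kazhdan degree $2a-j$ to the vectors in $M_a$ of $h$-weight $j$. Thus $\mathfrak g(j)$ acts with degree at most $2-j$, and $\mathfrak g(j)_{\mathfrak k}$ acts with degree at most $-j$.

We grade $\sigma$ by polynomial degree. The space $\mathfrak g(1)_{\mathfrak p}$ acts on $\sigma$ by multiplication by the variables, and $\mathfrak g(1)_{\mathfrak k}$ acts by derivatives.

The complex $C=\bigwedge\mathfrak n^*\otimes M\otimes\sigma$ has two filtrations. In $F'$, the dual of $\mathfrak g(j)$ has degree $j-2$. In $F$, the dual of $\mathfrak g(j)_{\mathfrak p}$ has degree $j-2$ and the dual of $\mathfrak g(j)_{\mathfrak k}$ has degree $j$. We have

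$$F_iC\subseteq F'_iC\subseteq F_{i+2\dim\mathfrak n}C.\tag{7}$$

**A.1. The graded complex.** The complex $\operatorname{gr}^FC$ is the cochain complex of the contracted algebra $\mathfrak n_{\mathfrak k}\ltimes\mathfrak n_{\mathfrak p}$, in which $\mathfrak n_{\mathfrak p}$ is abelian. The coefficients are $\operatorname{gr}M\otimes\sigma$.

We first take the Koszul cohomology of $\mathfrak n_{\mathfrak p}$. A basis of $\mathfrak g(1)_{\mathfrak p}$ is a regular sequence on $\operatorname{gr}M\otimes\sigma$, with quotient $\operatorname{gr}M$. The remaining elements act by the equations of
$$\Sigma=(e+\mathfrak g(\ge-1))\cap\mathfrak p.$$

By [GG, Lemma 2.1], the action map $\exp(\mathfrak n)\times\mathcal S\to e+\mathfrak g(\ge-1)$ is an isomorphism. Taking fixed points of the Cartan involution on $\exp(\mathfrak n)$ and of its negative on $\mathfrak g$ gives $\Sigma\cong\exp(\mathfrak n_{\mathfrak k})\times\mathcal S_{\mathfrak p}$. In particular $K\times\Sigma\to\mathfrak p$ is smooth. So the equivariant sheaf $\operatorname{gr}M$ is Tor-independent of $\Sigma$.

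The Koszul cohomology therefore lies in degree $\kappa$ and equals
$$\operatorname{gr}M|_\Sigma=\mathbb C[\exp\mathfrak n_{\mathfrak k}]\otimes\operatorname{gr}M|_{\mathcal S_{\mathfrak p}}.$$
The $\mathfrak n_{\mathfrak k}$-cohomology of the first factor is the de Rham cohomology of an affine space. Hence $H^\bullet(\operatorname{gr}^FC)$ is $\operatorname{gr}M|_{\mathcal S_{\mathfrak p}}$, in cohomological degree $\kappa$. Its Kazhdan degrees are bounded below, since $\mathbb C[\mathcal S_{\mathfrak p}]$ is positively graded.

An element of $\mathfrak p_{A_s}$ acts on the Koszul cohomology by its linear function on $\Sigma$ plus a quadratic expression in $\mathfrak g(1)_{\mathfrak p}$. The quadratic term vanishes on $\mathcal S$. So the action on $H^\kappa(\operatorname{gr}^FC)$ is through $\operatorname{pr}$.

**A.2. Convergence.** The filtration $F$ need not be bounded below. We show that $F_iC$ is acyclic for $i\ll0$.

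We first prove this for $F'$. Take a finite resolution of $M$ by free $U(\mathfrak g)$-modules of finite rank which is graded by $h$ and strict for the good filtrations. It is then strict for the Kazhdan filtrations. So it suffices to treat the module $U(\mathfrak g)$.

There are filtered isomorphisms of $\mathfrak n$-modules
$$U(\mathfrak g)\otimes\sigma\cong U(\mathfrak n)\otimes\sigma\otimes U(\mathfrak g(\le0))\cong U(\mathfrak n)\otimes E.$$
Here $E$ is a trivial $\mathfrak n$-module in nonnegative degrees. The first isomorphism is the Poincaré–Birkhoff–Witt theorem, and the second is the tensor identity. In each $h$-weight, the filtration of $C^\bullet(\mathfrak n,U(\mathfrak n))$ is bounded below, and the graded complex is a Koszul complex. Its only cohomology is the line $\det\mathfrak n^*$. Hence $F'_iC$ is acyclic for $i\ll0$.

By (7), the map $H^\bullet(F_iC)\to H^\bullet(F_{i+2\dim\mathfrak n}C)$ is zero for $i\ll0$. By A.1, it is also an isomorphism for $i\ll0$. So $F_iC$ is acyclic for $i\ll0$.

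Dividing $C$ by such an $F_iC$ gives a complex with an exhaustive filtration which is bounded below. Its spectral sequence converges, and it degenerates by A.1. This proves both parts of the proposition. ∎

## Appendix B. Geometry

**B.1. Proof of Lemma 3.2.** Let $v$ generate the row of $e$ on $A_s^\perp$, so that $fv=0$. Every $x\in\mathcal S$ can be written uniquely as
$$x=x^\flat+v\cdot u+z.$$
Here $x^\flat$ lies in the Kostant slice of $\mathfrak g_{A_s^\perp}$, $u\in A_s$, and $z=\operatorname{pr}(x)$.

Comparing $h$-weights shows that $x^jv=(x^\flat)^jv$ for $j<d$, and that these vectors form a basis of $A_s^\perp$. In particular $x^{d-1}\ne0$. Moreover
$$x^dv=(x^\flat)^dv+\beta u$$
for a constant $\beta\neq0$ independent of $x$.

Suppose $x^{d+1}=0$. Then $\langle x^dv,x^jv\rangle=0$ for $j\ge1$. This also holds for $j=0$, because $d$ is free and so the form $\langle x^d\cdot,\cdot\rangle$ is alternating. Hence $(x^\flat)^dv=0$. So $x^\flat$ is nilpotent, which means that $x^\flat=e$. Next, $xu=0$ gives $zu=0$ and $\langle u,u\rangle=0$.

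Under these conditions, for $a\in A_s$ we have
$$x^ja=z^ja+\langle u,a\rangle e^{j-1}v\quad(1\le j\le d),\qquad x^{d+1}a=z^{d+1}a+\beta\langle u,a\rangle u.$$
It follows that
$$\mathcal S^{(d)}=\{e+v\cdot u+z:\ zu=0,\ z^{d+1}=-\beta\langle u,\cdot\rangle u\}.$$
The condition $\langle u,u\rangle=0$ is automatic here, since $u$ lies in both the image and the kernel of $z$.

The tensor $u\otimes u$ is a polynomial in $z$, so $\operatorname{pr}$ is finite on $\mathcal S^{(d)}$. The case $u=0$ is (a).

If $u\ne0$, then $z^{d+1}$ has rank one and $z^{d+2}=0$, so $z$ is as in (b). Conversely, for such $z$ the form $\langle z^{d+1}\cdot,\cdot\rangle$ is symmetric of rank one, so it determines exactly two vectors $\pm u$.

Let $A_1$ be the span of the long row of $z$, with generator $a$. It is nondegenerate and contains $u$. On $A_s\cap A_1^\perp$ we have $x=z$. The space $A_s^\perp\oplus A_1$ has dimension $2d+2$, and on it $x^{d+1}=0$. The vectors $x^dv$ and $x^da$ are independent. So $x$ has two rows of length $d+1$ there.

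Finally, $v\cdot u\in\mathfrak p$ exactly when $u$ has sign $(-1)^d\epsilon$. Since $u$ is the last vector of the long row, this means that the row is $(d+2)_{-\epsilon}$. ∎

**B.2. Proof of Theorem A(2).** Consider a nondegenerate real Jordan block of free length $k$ with cyclic vector $v$. The Kostant–Sekiguchi correspondence [CM, Chapter 9] sends it to the row of length $k$ and sign

$$(-1)^{\lfloor(k-1)/2\rfloor}\operatorname{sgn}\langle x^{k-1}v,v\rangle.\tag{8}$$

For even $k$, this fixes one of the two usual normalizations, which differ by $x\mapsto-x$. It is the one for which the theorem holds for the pair $(\mathrm O(1,0),\mathrm{Mp}(2,\mathbb R))$.

It suffices to realize each block of a matching by a real map $w$, and then take the orthogonal sum. We write $x=ww^*$ and $x'=w^*w$.

*Form (I) with $k=2r+1$ and $k'=2r$.* Start with the real block $x$ on $V_{\mathbb R}$. Put $V'_{\mathbb R}=\operatorname{im}x$ with the form $\langle xa,xb\rangle=\langle a,xb\rangle$, and let $w$ be the inclusion. If $r=0$ there is nothing to check. Otherwise, for $v'=w^*v$ we have
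$$\langle x^{2r}v,v\rangle=-\langle x'^{\,2r-1}v',v'\rangle.$$
By (8), the two rows have the same sign.

*Form (I) with $k=2r+1$ and $k'=2r+2$.* Start with the real block $x'$ on $V'_{\mathbb R}$. Put $V_{\mathbb R}=V'_{\mathbb R}/\ker x'$ with the form $\langle x'\cdot,\cdot\rangle$, and let $w$ be the projection. For $v=wv'$ we have
$$\langle x^{2r}v,v\rangle=\langle x'^{\,2r+1}v',v'\rangle.$$
Again the signs agree.

*Form (II).* Take split spaces $V_{\mathbb R}=E\oplus E^*$ and $V'_{\mathbb R}=E'\oplus E'^*$, with $\dim E=k$ and $\dim E'=k'$. Since $|k-k'|\le1$, there are maps $\alpha:E'\to E$ and $\beta:E\to E'$ such that both composites are regular nilpotent. Put $w=\alpha\oplus\beta^t$. Then $x$ preserves the isotropic subspaces $E$ and $E^*$ and is regular nilpotent on each. So its rows are $k_+k_-$. In the same way, the rows of $x'$ are $k'_+k'_-$. ∎
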